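# Total persistence at the critical exponent and a conjecture on barcodes of eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polterovich, Polterovich and Stojisavljević conjectured a weighted bound for the barcode of a linear combination of Laplace eigenfunctions. We prove their conjecture in dimension three, disprove it in every higher dimension, and find the exact range of Lebesgue exponents for which it holds there. We also prove that the bar lengths of a $W^{k,p}$ function on a compact $n$-manifold, $kp>n$, are summable to the critical power $n/k$. This upgrades the known weak-type estimate and characterises the possible sequences of bar lengths.

## 1. Results

Let $M$ be a compact connected smooth Riemannian manifold of dimension $n\ge2$, possibly with boundary. Homology has coefficients in a field, and $b(X)$ is the sum of the Betti numbers of $X$.

For continuous $f$, let $\mathcal B(f)$ be the multiset of finite bars, in all degrees, of the sublevel filtration. Let $N_\delta(f)$ be the number of bars, finite or infinite, of length greater than $\delta$. Put
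$$\operatorname{Pers}_\tau(f)=\sum_{I\in\mathcal B(f)}|I|^\tau .$$

### 1.1. The eigenfunction conjecture

Let $\mathcal E_\lambda$ be the set of $L^2$-normalised linear combinations of Laplace eigenfunctions with eigenvalues at most $\lambda$, with the Dirichlet condition on $\partial M$. For continuous $u\ge0$ put
$$\Phi_u(f)=\int_{\min f}^{\max f}u+\sum_{I\in\mathcal B(f)}\int_Iu .$$
When $\partial M\neq\emptyset$, [PPS] replaces the limit $\max f$ by $0$. Our results hold with either convention.

**Conjecture** [PPS, Conjecture 1.4.8]. There is $C=C(M)$ such that
$$\Phi_u(f)\le C(1+\lambda)^{n/2}\|u\circ f\|_{L^2}$$
for all $\lambda$, all $f\in\mathcal E_\lambda$ and all $u$.

The case of surfaces is proved in [PPS], using an inequality of Polterovich and Sodin [PS]. For $n\ge3$, the best result I know is the unweighted case $u\equiv1$, due to Buhovsky, Payette, Polterovich, Polterovich, Shelukhin and Stojisavljević [B+].

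**Theorem 1.** Let $2\le q<\infty$. The estimate
$$\Phi_u(f)\le C(M,q)\,(1+\lambda)^{n/2}\|u\circ f\|_{L^q}$$
holds for all $\lambda$, all $f\in\mathcal E_\lambda$ and all $u$ if and only if $q>n/2$. In particular, the conjecture is true on every $3$-manifold and false on every manifold of dimension at least $4$.

The counterexample is elementary. The positive part follows from a higher-dimensional counterpart of the Polterovich–Sodin inequality.

**Theorem 2.** Let $n/2<q<\infty$ and $1/p+1/q=1$. There are an even integer $k$ and a constant $C$, depending only on $M$ and $q$, such that
$$\int_{\mathbb R}u(t)\,b(f^{-1}(t))\,dt\le Ch^{-n}\big(\|f\|_{L^p}+h^k\|f\|_{W^{k,p}}\big)\|u\circ f\|_{L^q}$$
for all smooth $f$ vanishing on $\partial M$, all Borel $u\ge0$ and all $0<h\le1$.

### 1.2. The critical exponent

Cohen-Steiner, Edelsbrunner, Harer and Mileyko [CEHM] bounded $\operatorname{Pers}_\tau$ of Lipschitz functions for $\tau>n$; see [P] for Hölder functions. Following work of Kronrod, Vitushkin, Ivanov and Yomdin [Y] on level sets, [B+] proves
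$$N_\delta(f)\le C\delta^{-n/k}\|f\|_{W^{k,p}}^{n/k}+b(M)\qquad(kp>n).$$
This bounds $\operatorname{Pers}_\tau$ for $\tau>n/k$, but the resulting bound diverges logarithmically at $\tau=n/k$. The critical case $n=k=p=2$ is in [PPS]. We obtain the critical exponent in the whole range and in all degrees.

**Theorem 3.** Let $k\ge1$ be an integer, $1\le p\le\infty$ and $kp>n$. Every real-valued $f\in W^{k,p}(M)$ satisfies
$$\operatorname{Pers}_{n/k}(f)\le C(M,k,p)\,\|f\|_{W^{k,p}}^{n/k}.$$

Thus Lipschitz functions have bounded degree-$n$ total persistence. Also, $n$ derivatives in $L^p$, for any $p>1$, control the total length of the finite bars. The limiting case $k=n$, $p=1$ is not treated here.

**Corollary 4.**

(a) For $kp>n$, a sequence of positive numbers $\ell_i$ is the sequence of finite bar lengths of some $f\in W^{k,p}(M)$ if and only if $\sum\ell_i^{n/k}<\infty$.

(b) The finite Čech bars of any finite set $X\subset[0,1]^n$ satisfy $\sum|I|^n\le C(n)$.

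In degree zero, (b) is a classical bound for minimal spanning trees. The best previous bound I know for arbitrary $X$ and all degrees is logarithmic in the number of bars [S].

### 1.3. Method

Marsh and Beers [MB, Proposition 6] bound the integrated Euler characteristic curve of a path by the variation of its height function, a form of Banach's indicatrix theorem. They apply this on nearly straight pieces and glue by Mayer–Vietoris. Each piece is charged for its variation, rather than for a number of simplices.

We use the same accounting. The weak-type estimates above charge one unit to every cell of a subdivision, and so pay a constant at every scale. In §3 we round the function at random, so that a nearly flat cell is charged only for its variation. These charges are summable over scales. Counting level crossings along segments also drives §4.2 and Lemma 7.

Approximation by polynomials on adapted cells comes from [Y] and [B+]. The thresholding in §4.1 is a standard device of nonlinear approximation.

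## 2. Preliminaries and reduction to a cube

We write $A\lesssim B$ for $A\le CB$, with $C$ depending only on the underlying space and the exponents. We write $A\asymp B$ if also $B\lesssim A$. Sums over $\delta$ run over $1,\frac12,\frac14,\dots$. Let $K=[0,1]^n$. Its faces are closed and include $K$ itself.

We use three known facts.

**(S) Stability** [CSGO]. For continuous functions on a compact polyhedron, the bottleneck distance between barcodes is at most the uniform distance. Hence $\|f-g\|_\infty\le\varepsilon$ implies that $N_{2\varepsilon}(f)$ is at most the total number of bars of $g$. Also, $\operatorname{Pers}_\tau$ is lower semicontinuous under uniform convergence.

**(E) Subadditivity** [B+]. If $U\to V\to W$ is an exact sequence of persistence modules with finite barcodes, then $N_{2\delta}(V)\le N_\delta(U)+N_\delta(W)$.

**(M) Morse theory with corners** [JJT]. A *critical point* of $g\in C^2(K)$ means a critical point of its restriction to the relative interior of a face. Call $g$ *Morse* if at each such point the Hessian along the face is nondegenerate and the partial derivatives normal to the face are nonzero. Then there are finitely many critical points, and the number of bars of $g|_F$ is at most the number of critical points in the face $F$. By Sard's theorem, $g_\xi(x)=g(x)-\xi\cdot x$ is Morse for almost every $\xi$.

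If $\|f\|_\infty\lesssim1$ and $A\ge1$ is a constant, summing a geometric series for each bar gives
$$\operatorname{Pers}_\tau(f)\lesssim\sum_\delta\delta^\tau N_{A\delta}(f)\lesssim1+\operatorname{Pers}_\tau(f).\tag{1}$$

Fix a smooth triangulation of $M$, with barycentric coordinates $\mu_v$. The coordinates $\mu_v/\max_w\mu_w$ divide each $n$-simplex into $n+1$ smoothly embedded cubes and make $M$ a cubical complex $\mathcal C$. For $1/h\in\mathbb N$, dividing each cube into $h^{-n}$ equal cubes gives a cubical complex $\mathcal C_h$.

**Proposition 5.** Let $1\le p<\infty$, $kp>n$ and $\tau=n/k$. For every $f\in W^{k,p}(K)$ and every face $F$,
$$\operatorname{Pers}_\tau(f|_F)\lesssim\|f\|_{W^{k,p}(K)}^\tau .$$

*Proof of Theorem 3 from Proposition 5.* We may assume $p<\infty$ and $\|f\|_{W^{k,p}}=1$. By density and (S), we may assume that $f$ is smooth and Morse on every cube of $\mathcal C$. Its barcode on every subcomplex is then finite.

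If a cell $\sigma$ is attached to a subcomplex $X$, Mayer–Vietoris and (E) give
$$N_{2\delta}(f|_{X\cup\sigma})\le N_\delta(f|_X)+N_\delta(f|_\sigma)+N_\delta(f|_{\partial\sigma}).$$
Induction over subcomplexes yields $N_{A\delta}(f)\lesssim\sum_{\sigma\in\mathcal C}N_\delta(f|_\sigma)$ for a constant $A$. Now apply (1) and Proposition 5. ∎

*Proof of Corollary 4.* (a) Necessity is Theorem 3. Conversely, add the term $\ell_0=\max_i\ell_i$. For small $\varepsilon$, balls of radii $r_i=\varepsilon\ell_i^{1/k}$ have small total volume, so they can be packed disjointly into a coordinate cube. Let $x_i$ be their centres. Let $\phi$ be a smooth radially decreasing bump supported in the unit ball, with $\phi(0)=1$. Then
$$f=-\sum_{i\ge0}\ell_i\,\phi\big((x-x_i)/r_i\big)$$
lies in $W^{k,\infty}$, and its finite bars are $[-\ell_i,0)$, $i\ge1$.

(b) Apply Proposition 5 with $k=1$ to $\operatorname{dist}(\cdot,X)$ on $K$. Its sublevel sets are unions of the convex sets $\bar B(x,t)\cap K$, $x\in X$. Their nerve is the Čech complex, since projection onto $K$ does not increase distances to points of $X$. ∎

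Sections 3 and 4 prove Proposition 5. By Sobolev extension, scaling and (S), we assume there that
$$f\in C_c^\infty(\mathbb R^n),\qquad\|f\|_{W^{k,p}(\mathbb R^n)}\le1 .$$

## 3. Proposition 5 for $k\ge2$, and for proper faces

### 3.1. An adapted cover

For now let $k\ge1$. Put $G=1+|\nabla^kf|$ and
$$G^*(x)=\sup_{r>0}r^{-n/p}\|G\|_{L^p(B(x,10r))}.$$
Fix $\delta\le1$. Since $k>n/p$, there is a unique $r=r_\delta(x)>0$ with
$$r^{k-n/p}\|G\|_{L^p(B(x,10r))}=\delta .$$
Comparing nested balls shows that $r_\delta$ is $\frac1{10}$-Lipschitz. The function $a_\delta=\delta r_\delta^{-k}$ satisfies
$$1\lesssim a_\delta\le G^*.\tag{2}$$
In particular $r_\delta\lesssim1$, so all balls used below lie in a fixed bounded set $\Omega$. The weak $(1,1)$ maximal inequality gives
$$\int_\Omega(G^*)^s\lesssim1\qquad(0<s<p).\tag{3}$$

Choose a maximal family of open balls $B_i=B(x_i,r_i)$, with $x_i\in K$ and $r_i=r_\delta(x_i)$, such that the balls $\frac14B_i$ are disjoint. The Lipschitz bound has the following consequences.

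- The balls $\frac23B_i$ cover $K$.
- We have $r_\delta\asymp r_i$ on $4B_i$, and the balls $4B_i$ have bounded overlap.
- If $B_j$ meets $B_i$, then $r_j\asymp r_i$ and $B_j\subset4B_i$. Each $i$ has boundedly many such *neighbours* $j$.

Let $P_i$ be the averaged Taylor polynomial of $f$ on $4B_i$, of degree less than $k$. It satisfies [BS, Chapter 4]
$$|\nabla^j(f-P_i)(x)|\lesssim\int_{4B_i}|x-y|^{k-j-n}|\nabla^kf(y)|\,dy\qquad(x\in4B_i,\ 0\le j<k).\tag{4}$$
Hölder's inequality and Fubini's theorem give
$$\sup_{4B_i}|f-P_i|\lesssim\delta,\qquad\frac1{|4B_i|}\int_{4B_i}|\nabla^j(f-P_i)|\lesssim\delta r_i^{-j}\quad(1\le j\le k).\tag{5}$$
For $j=k$ this follows directly from the definition of $r_i$.

Define
$$w_i=\frac{r_i}{\delta\,|4B_i|}\int_{4B_i}|\nabla f|,\qquad S_i=r_i\sup_{B_i}|\nabla P_i| .$$
Thus $w_i$ is the variation of $f$ on the ball, in units of $\delta$. By (5) and equivalence of norms on polynomials,
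$$S_i+\delta\asymp(w_i+1)\delta.\tag{6}$$

### 3.2. Random rounding

Let $\bar f_i$ be the mean of $f$ on $B_i$, and let $\theta$ be uniform in $[0,1]$. Set
$$\tilde P_i=\begin{cases}\delta\lfloor\bar f_i/\delta+\theta\rfloor,&w_i\le1,\\ P_i,&w_i>1.\end{cases}$$
By (5) and (6), $|f-\tilde P_i|\lesssim\delta$ on $B_i$.

Call $i$ *split* if $w_i\le1$ and some neighbour $j$ has $w_j\le1$ and $\tilde P_j\ne\tilde P_i$. For a given neighbour, this has probability at most $|\bar f_i-\bar f_j|/\delta$, which is $\lesssim w_i$ by the Poincaré inequality. We can therefore fix $\theta$ with
$$\#\{\text{split }i\}\lesssim\sum_{w_i\le1}w_i.\tag{7}$$

Near $K$, put
$$\psi_i=\big(1-|x-x_i|^2/r_i^2\big)_+^4,\qquad\varphi_i=\psi_i\Big/\sum_j\psi_j,\qquad g=\sum_i\varphi_i\tilde P_i .$$
Then $g$ is $C^3$, and $|\nabla\varphi_i|\lesssim1/r_i$ on $K$. For a neighbour $j$ of $i$, the polynomial $\tilde P_j-P_i$ is $O(\delta)$ on $B_j$, so its gradient is $O(\delta/r_i)$ there. Writing $g-P_i=\sum_j\varphi_j(\tilde P_j-P_i)$, we obtain
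$$\sup_K|f-g|\lesssim\delta,\qquad\sup_{B_i\cap K}|\nabla g-\nabla P_i|\lesssim\delta/r_i.\tag{8}$$

Choose $\xi\ne0$ such that $g_\xi$ is Morse and $|\xi|\le\delta/(1+\max r_i)$. The critical points of $g_\xi$ in one $B_i$ form a finite semialgebraic set, defined by boundedly many polynomials of bounded degree. By the Oleĭnik–Petrovskiĭ–Thom–Milnor bound [BPR], there are $O(1)$ of them.

Let $\Lambda>1$ be a large constant, fixed in §3.3. Define three sets of indices.

- $\mathcal I_1(\delta)$: the ball $B_i$ meets $\partial K$.
- $\mathcal I_2(\delta)$: $w_i>\Lambda$, and $\nabla g=\xi$ somewhere in $B_i\cap K$.
- $\mathcal I_3(\delta)$: either $i$ is split, or $1<w_i\le\Lambda$.

Every critical point $x$ of $g_\xi$ lies in a ball from one of these sets. Otherwise $x$ is interior, and all balls containing $x$ carry the same constant $\tilde P_i$. This gives $\nabla g(x)=0\neq\xi$, a contradiction.

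By (S), (M) and (8), there is a constant $A$ with
$$N_{A\delta}(f|_F)\lesssim\#\mathcal I_1(\delta)+\#\mathcal I_2(\delta)+\#\mathcal I_3(\delta).$$
For a proper face $F$, only the first term is needed. By (1), it remains to prove
$$\sum_\delta\delta^\tau\#\mathcal I_\nu(\delta)\lesssim1\qquad(\nu=1,2,3).\tag{9}$$

### 3.3. Boundary balls and steep balls

**Lemma 6.** Let $R:\Omega\to[0,\infty]$ be measurable and independent of $\delta$. For each $\delta$, let $\mathcal I(\delta)$ be a set of indices $i$ such that $R\asymp r_i$ on at least half of $B_i$. Then $\sum_\delta\delta^\tau\#\mathcal I(\delta)\lesssim1$.

*Proof.* Bounded overlap gives
$$\#\mathcal I(\delta)\lesssim\int_{\Omega\cap\{R\asymp r_\delta\}}R^{-n}.$$
Where $R\asymp r_\delta$, (2) gives $\delta\lesssim G^*R^k$. The sum of $\delta^\tau$ over such $\delta$ is $\lesssim(G^*)^\tau R^n$. Since $\tau<p$, the claim follows from (3). ∎

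For $\mathcal I_1$, let $R$ be the distance to the union of the $2n$ hyperplanes bounding $K$. Lemma 6 gives (9) for $\nu=1$. **This proves Proposition 5 for all proper faces and all $k\ge1$.**

Now assume $k\ge2$, and let $i\in\mathcal I_2(\delta)$. The constants in (5), (6) and (8) do not depend on $\Lambda$. For large $\Lambda$, (6) gives $S_i\gtrsim\Lambda\delta$. By (8), however, $r_i|\nabla P_i|\lesssim\delta$ at some point of $B_i$. The mean value theorem and equivalence of norms then give
$$r_i^2\sup_{B_i}|\nabla^2P_i|\asymp S_i .$$

By compactness, a nonzero vector-valued polynomial of bounded degree has modulus comparable to its supremum on at least $7/8$ of any ball. Hence
$$r_i|\nabla P_i|\asymp S_i\asymp r_i^2|\nabla^2P_i|$$
on at least $3/4$ of $B_i$. By (5) and Chebyshev's inequality,
$$r_i|\nabla(f-P_i)|+r_i^2|\nabla^2(f-P_i)|\lesssim\delta$$
on at least $3/4$ of $B_i$.

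Fix $\Lambda$ large enough to absorb this error. Then $R=|\nabla f|/|\nabla^2f|$ is comparable to $r_i$ on at least half of $B_i$. Lemma 6 gives (9) for $\nu=2$.

### 3.4. Flat balls

Let $Z_\delta$ be the union of the balls $4B_i$ with $w_i\le\Lambda$, and put $y_\delta=|\nabla f|\,r_\delta^{1-k}$. By (7), bounded overlap and $\delta=a_\delta r_\delta^k$,
$$\delta^\tau\#\mathcal I_3(\delta)\lesssim\delta^\tau\sum_{w_i\le\Lambda}w_i\lesssim\int_{Z_\delta}\delta^{\tau-1}r_\delta^{1-n}|\nabla f|=\int_{Z_\delta}a_\delta^{\tau-1}y_\delta.\tag{10}$$

Let $x\in4B_i$ with $w_i\le\Lambda$. By (6), $|\nabla P_i(x)|\lesssim\delta/r_i$. Splitting (4) into dyadic annuli about $x$, and using $k\ge2$, gives
$$|\nabla(f-P_i)(x)|\lesssim r_i^{k-1}G^*(x).$$
If $p=1$, then $k-1-n\ge0$, and (4) gives the better bound $O(\delta/r_i)$. Therefore, on $Z_\delta$,
$$y_\delta\lesssim G^*,\qquad\text{and}\qquad y_\delta\lesssim a_\delta\ \text{ if }p=1.\tag{11}$$

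Fix $x$ and an integer power $\alpha$ of two. Consider those $\delta$ with $x\in Z_\delta$ and $\alpha\le a_\delta(x)<2\alpha$. For these,
$$y_\delta(x)\asymp|\nabla f(x)|\,(\alpha/\delta)^{(k-1)/k}.$$
Since $k\ge2$, the right side runs through distinct terms of a geometric progression. By (11), the sum of these $y_\delta(x)$ is $\lesssim G^*(x)$, and it is $\lesssim\alpha$ if $p=1$.

By (2), only $1\lesssim\alpha\le G^*(x)$ occur. If $p>1$, choose $s$ with $\max(1,\tau)<s<p$. Summing over $\alpha$ gives
$$\sum_{\delta:\,x\in Z_\delta}a_\delta^{\tau-1}y_\delta\lesssim\begin{cases}G^*\sum_\alpha\alpha^{\tau-1}\lesssim(G^*)^s,&p>1,\\[2pt]\sum_\alpha\alpha^\tau\lesssim(G^*)^\tau,&p=1.\end{cases}$$
Together with (3) and (10), this proves (9) for $\nu=3$. Proposition 5 follows for $k\ge2$. ∎

## 4. Proposition 5 for $k=1$

Here $p>n$ and $\tau=n$. Only the face $F=K$ remains.

### 4.1. Dimension $n\ge3$

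Let $Q$ range over half-open dyadic cubes of side $r_Q\le1$. Let $\ell_Q$ be the best affine approximation to $f$ in $L^2(15Q)$. With $\gamma=1-n/p>0$, put
$$c_Q=r_Q^{-n/2}\|f-\ell_Q\|_{L^2(15Q)},\qquad e_Q=r_Q^\gamma\|\nabla f\|_{L^p(15Q)} .$$
The Poincaré inequality gives $c_Q\lesssim e_Q$. Dorronsoro's theorem [D], applied to a Sobolev extension of $f|_{15R}$, gives for every dyadic cube $R$
$$\sum_{Q\subset R}r_Q^{n-2}c_Q^2\lesssim\int_{15R}|\nabla f|^2.\tag{12}$$

**An expansion of $f$.** Let $\varphi_Q$ be the tensor-product B-spline of degree four supported on $5Q$. It is $C^3$ and is polynomial on each dyadic cube of side $r_Q$. The splines of one generation form a partition of unity.

If $r_{Q'}\le r_Q/2$ and $5Q'$ meets $5Q$, then $15Q'\subset15Q$, and so
$$e_{Q'}\le(r_{Q'}/r_Q)^\gamma e_Q.\tag{13}$$

Put $f_j=\sum_{r_Q=2^{-j}}\varphi_Q\ell_Q$. For $r_Q=2^{-j}$, put
$$\eta_Q=\varphi_Q(f_{j+1}-\ell_Q)=\varphi_Q\sum_{r_{Q'}=r_Q/2}\varphi_{Q'}(\ell_{Q'}-\ell_Q).$$
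Comparing $\ell_{Q'}$ and $\ell_Q$ in $L^2(15Q')$ gives $\|\eta_Q\|_\infty\lesssim c_Q$. Since $f_j\to f$ uniformly, $f=f_0+\sum_Q\eta_Q$. From now on we sum only over cubes with $5Q\cap K\neq\emptyset$.

**Thresholding.** Given $\delta$, let $\mathcal K_\delta$ be the finite set of cubes with
$$\delta<e_Q\qquad\text{and}\qquad\delta^3<c_Q^2e_Q,$$
and put $g=f_0+\sum_{Q\in\mathcal K_\delta}\eta_Q$. Every discarded cube satisfies
$$c_Q\lesssim\min\big(e_Q,\ \delta^{3/2}e_Q^{-1/2}\big).$$
By (13), for each $x$ and $s>0$, only boundedly many cubes have $x\in5Q$ and $e_Q\in[s,2s]$. Summing over dyadic $s$ gives $\sup_K|f-g|\lesssim\delta$.

On $K$, the function $g$ is a sum of $O(1+\#\mathcal K_\delta)$ terms, each a polynomial of bounded degree times the indicator of a dyadic cube. Dyadic cubes are nested or disjoint. So the smallest of these cubes containing $x$ determines a polynomial with the same $2$-jet as $g$ at $x$. Only $O(1+\#\mathcal K_\delta)$ polynomials arise in this way.

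Choose a small $\xi$ with $g_\xi$ Morse. By Bézout's theorem, each of these polynomials accounts for $O(1)$ nondegenerate critical points of $g_\xi$ on each face. Thus (S) and (M) give $N_{A\delta}(f|_K)\lesssim1+\#\mathcal K_\delta$ for a constant $A$.

**Summation.** Since $n\ge3$, every $Q\in\mathcal K_\delta$ satisfies $\delta^n<c_Q^2e_Q^{n-2}$. With $a_Q=e_Q/r_Q$, it follows that
$$\sum_\delta\delta^n\#\mathcal K_\delta\lesssim\sum_Qr_Q^{n-2}c_Q^2\,a_Q^{n-2}.$$
By (12), the cubes with $a_Q\le1$ contribute $O(1)$.

For $\alpha=1,2,4,\dots$, consider the maximal cubes $R$ with $a_R>\alpha$. Unit cubes have $a_Q\le1$, so each $R$ has a parent, and maximality gives $a_R\le2\alpha$. The weak maximal inequality for $|\nabla f|^p$ gives $\sum|R|\lesssim\alpha^{-p}$. By (12) and Hölder's inequality, the cubes with $\alpha<a_Q\le2\alpha$ contribute at most a constant times
$$\alpha^{n-2}\sum_R|R|\,a_R^2\lesssim\alpha^{n-p}.$$
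This is summable because $p>n$. Now apply (1). ∎

### 4.2. Dimension $n=2$

By (S), assume that $f$ is Morse on $K$. Let $t$ not be a critical value. Let $U$ be a component of $K\cap\{f\le t\}$ or of $K\cap\{f\ge t\}$, and put $\Gamma_U=U\cap\{f=t\}$.

A horizontal or vertical chord of $K$ that meets $U$ either lies in $U$ or meets $\Gamma_U$. There are three cases.

- If $U$ contains no such chord, both coordinate projections of $U$ equal those of $\Gamma_U$.
- If $U$ contains chords of exactly one direction, then $\Gamma_U$ has length at least $1$.
- At most two of the sets $U$ contain chords of both directions.

So, with at most two exceptions, $\operatorname{diam}U\le2\operatorname{length}\Gamma_U$. Morrey's inequality gives $\operatorname{osc}_Uf\lesssim G^*(x)\operatorname{diam}U$ for every $x\in U$. Averaging over $x\in\Gamma_U$ yields
$$\sum_U\operatorname{osc}_Uf\lesssim1+\int_{K\cap\{f=t\}}G^*\,d\mathcal H^1 .$$

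The left endpoints of the degree-zero bars containing $t$ are the minima of $f$ on the components of $K\cap\{f\le t\}$. By Alexander duality, the right endpoints of the degree-one bars containing $t$ are the maxima of $f$ on the components of $K\cap\{f>t\}$ that miss $\partial K$. There are no bars of higher degree. Hence
$$\sum_{I\ni t}\operatorname{dist}(t,\partial I)\le\sum_U\operatorname{osc}_Uf .$$
Integrate over $t\in f(K)$. The coarea formula and (3) with $s=2<p$ give
$$\tfrac14\operatorname{Pers}_2(f|_K)\lesssim1+\int_KG^*|\nabla f|\lesssim1 .$$
This completes the proofs of Proposition 5 and Theorem 3. ∎

## 5. The weighted inequality

To insert a weight, we need a lower bound for the volume carried by each level.

**Lemma 7.** Let $W$ be $\mathbb R^n$ or a closed half-space containing $0$, and let $D=W\cap\bar B(0,5)$. Let $v\in C^2(D)$ vanish on $D\cap\partial W$, with $|v|,|\nabla v|,|\nabla^2v|\le1$. Let $t\ne0$ be a regular value of $v$. Suppose that $x_\pm\in D\cap B(0,1)$ satisfy $\pm(v(x_\pm)-t)\ge d>0$. Then
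$$\rho(t):=\int_{\{v=t\}}\frac{d\mathcal H^{n-1}}{|\nabla v|}\gtrsim d^{(n-2)/2}.$$

*Proof.* Note that $d\le1$. Extend $v$ continuously by zero to $\bar B(0,5)$. This does not change $\Sigma=\{v=t\}$. We make two observations.

(i) Let $z\in D$ with $\pm(v(z)-t)\ge0$. Let $A_\pm(z)$ be the open ball with centre $z\pm\nabla v(z)$ and radius $(|\nabla v(z)|^2+2|v(z)-t|)^{1/2}$. Then $\pm(v-t)>0$ on $A_\pm(z)\cap B(0,5)$.

To see this for the plus sign, note that $A_+(z)=\{T>t\}$, where
$$T(w)=v(z)+\nabla v(z)\cdot(w-z)-\tfrac12|w-z|^2 .$$
Taylor's theorem gives $v\ge T$ on $D$. If $w\in A_+(z)\cap B(0,5)$ lies outside $D$, the segment $[z,w]$ contains a point $w'\in\partial W$. By concavity of $T$, we have $0=v(w')\ge T(w')\ge t$. Since $t\neq0$, we get $v(w)=0>t$. The minus sign is symmetric.

(ii) Suppose that $v>t$ on one ball of radius $s$ and $v<t$ on another, both inside $B(0,5)$. Every segment joining corresponding points of the two balls crosses $\Sigma$. Projecting along these parallel segments shows that the part of $\Sigma$ in the convex hull of the balls has area $\gtrsim s^{n-1}$.

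The ball $A_\pm(x_\pm)$ contains $x_\pm$ and has radius at least $\sqrt d$. It therefore contains a ball of radius $\sqrt d$ inside $B(0,3)$. By (i) and (ii), $\Sigma\cap B(0,3)$ has area $\gtrsim d^{(n-1)/2}$. If $|\nabla v|\le\sqrt d$ on this set, we are done.

Otherwise, pick $z\in\Sigma\cap B(0,3)$ with $s=|\nabla v(z)|\in(\sqrt d,1]$. The balls $A_\pm(z)$ have radius $s$ and lie in $B(z,2s)\subset B(0,5)$. On $D\cap B(z,2s)$ we have $|\nabla v|\le3s$. By (i) and (ii),
$$\rho(t)\gtrsim s^{n-2}\ge d^{(n-2)/2}.\qquad∎$$

**Proof of Theorem 2.** Since $q>n/2$, we can choose an integer $m$ with
$$\frac n{2q}+\frac nm<1.\tag{14}$$
Let $k>m+n$ be even. Changing $h$ by a bounded factor, we may assume that $1/h$ is an integer larger than a constant depending on $M$.

By Sard's theorem, we need only consider $t\neq0$ that are regular values of $f$ on every cell of $\mathcal C_h$. For each $n$-cube $Q$ of $\mathcal C_h$, put
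$$\beta_Q(t)=\sum_{F\text{ a face of }Q}b\big(F\cap f^{-1}(t)\big).$$

*Step 1: gluing.* Write $\Sigma=f^{-1}(t)$, and attach the cells of $\mathcal C_h$ in order of dimension. By Mayer–Vietoris, attaching $\sigma$ increases the total Betti number of the part of $\Sigma$ already present by at most $b(\Sigma\cap\sigma)+b(\Sigma\cap\partial\sigma)$. By induction on dimension, this is $\lesssim\sum_{F\subset\sigma}b(\Sigma\cap F)$. Hence, uniformly in $h$,
$$b(f^{-1}(t))\lesssim\sum_Q\beta_Q(t).\tag{15}$$

*Step 2: rescaling.* Fix a finite atlas that flattens $\partial M$. For each $Q$, choose a chart containing a neighbourhood of $Q$ of fixed size. Translate it so that $0\in Q$, and dilate it by a factor comparable to $1/h$ so that $Q\subset B(0,1)$.

In these coordinates, the part of $M$ in $\bar B(0,5)$ is a set $D$ as in Lemma 7. Let $U_Q$ be the corresponding subset of $M$. The sets $U_Q$ have bounded overlap.

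Let $H_Q$ be the $C^m(D)$ norm of $f$ in the rescaled coordinates. The sets $D$ are convex, have bounded diameter and contain a unit ball, so the Sobolev inequality holds on them uniformly. It gives
$$H_Q\lesssim h^{-n/p}\big(\|f\|_{L^p(U_Q)}+h^k\|f\|_{W^{k,p}(U_Q)}\big).\tag{16}$$

*Step 3: one cube.* We claim that
$$\int u\beta_Q\,dt\lesssim H_Q\|u\circ f\|_{L^q(D)}\lesssim h^{-n/q}H_Q\|u\circ f\|_{L^q(U_Q)}.\tag{17}$$
The second inequality is a change of variables. The first is trivial if $H_Q=0$. Otherwise, replacing $f$ by $f/H_Q$ and $u$ by $u(H_Q\,\cdot)$, we may assume $H_Q=1$.

The function $\beta_Q$ vanishes outside the interval $J=f(Q)$, and $|J|\le2$. For each face $F$, Mayer–Vietoris gives
$$b(F\cap\{f=t\})\le1+b(F\cap\{f\le t\})+b(F\cap\{f\ge t\}).$$
At a regular value, $b(F\cap\{f\le t\})$ is the number of bars of $f|_F$ containing $t$. It is therefore at most $1+\sum_{I\in\mathcal B(f|_F)}\mathbf 1_I(t)$.

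The pullback of $f|_Q$ to $K$ has bounded $C^m$ norm. Minkowski's inequality and Proposition 5 give
$$\Big\|\sum_I\mathbf 1_I\Big\|_{L^{m/n}}\le\sum_I|I|^{n/m}\lesssim1 .$$
The same applies to $-f$. Hence $\|\beta_Q\|_{L^{m/n}}\lesssim1$.

Apply Lemma 7 with $v=f$, taking $x_+$ and $x_-$ to be a maximum and a minimum point of $f$ on $Q$. For almost every $t\in J$,
$$\rho(t)\gtrsim\operatorname{dist}(t,\partial J)^{(n-2)/2}.$$
Define $s$ by $1/s=1-1/q-n/m$. Condition (14) says exactly that $1/s>(n-2)/(2q)$. Thus $\|\rho^{-1/q}\|_{L^s(J)}\lesssim1$. Hölder's inequality and the coarea formula now give
$$\int u\beta_Q\,dt\le\|u\rho^{1/q}\|_{L^q(J)}\,\|\beta_Q\|_{L^{m/n}}\,\|\rho^{-1/q}\|_{L^s(J)}\lesssim\|u\circ f\|_{L^q(D)} .$$
This proves (17).

*Step 4: summation.* By (15), (17), Hölder's inequality and bounded overlap,
$$\int u(t)\,b(f^{-1}(t))\,dt\lesssim h^{-n/q}\Big(\sum_QH_Q^p\Big)^{1/p}\|u\circ f\|_{L^q(M)} .$$
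Substituting (16), and using $1/p+1/q=1$, proves the theorem. ∎

## 6. Proof of Theorem 1

**Sufficiency.** Let $q>n/2$ and $q\ge2$, so that $p\le2$. For a regular value $t\neq0$ in the range of $f$, we have $b(f^{-1}(t))\ge1$. Mayer–Vietoris gives $b(\{f\le t\})\le b(M)+b(f^{-1}(t))$. Therefore
$$\Phi_u(f)\le\int_{\min f}^{\max f}u(t)\big(1+b(\{f\le t\})\big)\,dt\le(2+b(M))\int u(t)\,b(f^{-1}(t))\,dt .$$
For $f\in\mathcal E_\lambda$, every $\Delta^jf$ vanishes on $\partial M$. Elliptic regularity gives $\|f\|_{W^{k,2}}\lesssim(1+\lambda)^{k/2}$. Since $p\le2$, Theorem 2 with $h=(1+\lambda)^{-1/2}$ gives the required bound.

**Necessity.** Let $2\le q\le n/2$. Choose a smooth function, supported away from $\partial M$, whose global minimum is unique, negative and nondegenerate. Its eigenfunction expansion converges in $C^2(M)$. So some normalised partial sum $f\in\mathcal E_\lambda$ also has a unique, negative, nondegenerate global minimum, with value $\mu$.

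Fix this $f$, and take $u_\varepsilon(t)=(|t-\mu|+\varepsilon)^{-1}$. As $\varepsilon\to0$,
$$\Phi_{u_\varepsilon}(f)\ge\log(1/\varepsilon)-O(1).$$
On the other hand, the Morse lemma gives
$$\int_M(u_\varepsilon\circ f)^{n/2}\le C_f+C_f\int_{|x|<1}(|x|^2+\varepsilon)^{-n/2}\,dx=O\big(\log(1/\varepsilon)\big).$$
Hence $\|u_\varepsilon\circ f\|_{L^q}=O\big((\log(1/\varepsilon))^{2/n}\big)$, and the ratio $\Phi_{u_\varepsilon}(f)/\|u_\varepsilon\circ f\|_{L^q}$ is unbounded. ∎

Deleting the first term of $\Phi_u$ does not rescue the conjecture. On the flat torus $(\mathbb R/2\pi\mathbb Z)^n$, the eigenfunction $\sum_i\cos2x_i$ has $2^n$ nondegenerate global minima. So $2^n-1$ finite bars start at its minimum value, and the same weights apply.
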